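# The arithmetic rank of the nullcone of a reductive group in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every representation of every reductive group, over any field, the number of equations needed to define the nullcone equals the dimension of the invariant ring. In characteristic zero we determine exactly when the top local cohomology module supported in the nullcone is the injective hull of the residue field: the non-stable locus must have codimension at least two. In positive characteristic the same condition forces this module to vanish, unless the identity component of the group is a torus.

## 1. Introduction

A *reductive group* over a field $k$ is a smooth affine $k$-group $G$ whose identity component $G^\circ$ is reductive. All actions are algebraic. The *arithmetic rank* $\operatorname{ara} I$ of an ideal is the least number of elements generating it up to radical.

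For a representation $V$ of $G$, put
$$S=k[V],\qquad R=S^G,\qquad N=\dim V,\qquad d=\dim R.$$
Let $\mathfrak m\subset S$ and $\mathfrak m_R\subset R$ be the homogeneous maximal ideals. The ideal $\mathfrak m_RS$ defines the *nullcone*. A homogeneous system of parameters of $R$ shows that $\operatorname{ara}(\mathfrak m_RS)\le d$. We also write
$$H=H^d_{\mathfrak m_RS}(S),\qquad E=H^N_{\mathfrak m}(S).$$

### Previously known results

If $G$ is linearly reductive, then $R$ is a direct summand of $S$. Hence $H\neq0$ and $\operatorname{ara}(\mathfrak m_RS)=d$; see [JPSW, Theorem 1.1]. In positive characteristic the only connected linearly reductive groups are tori, and the splitting usually fails even for the classical representations [HJPS]. There the equality $\operatorname{ara}(\mathfrak m_RS)=d$ has been proved one family at a time.

Bruns and Schwänzl [BS] proved it for $\mathrm{SL}_t$ acting on copies of the standard representation. Jeffries, Pandey, Singh and Walther [JPSW, Theorem 1.2] proved it, in characteristic other than two, in the following cases:

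- **(a)** $G=\mathrm{Sp}_{2t}$ and $R=k[\mathbf Y^{\mathsf T}\mathbf J\mathbf Y]$, with $\mathbf Y$ generic of size $2t\times n$ and $\mathbf J$ the standard alternating matrix;
- **(b)** $G=\mathrm{GL}_t$ and $R=k[\mathbf Y\mathbf Z]$, with $\mathbf Y,\mathbf Z$ generic of sizes $m\times t$ and $t\times n$;
- **(c)** $G=\mathrm O_t$ and $R=k[\mathbf Y^{\mathsf T}\mathbf Y]$, with $\mathbf Y$ generic of size $t\times n$.

Most recently, Batavia, Maithani and Mohana Sundaram [BMM], extending [BMMP], completed the case of classical groups acting on copies of the standard representation and its dual. They also exclude characteristic two.

In characteristic zero, Witt [Wit] proved $H\cong E$ for the maximal minors of a non-square generic matrix. The second half of [JPSW, Theorem 1.2] proves $H\cong E$ when $n\ge 2t+1$ in (a), when $1<t<\min(m,n)$ in (b), and when $3\le t\le n$ in (c). In positive characteristic, $H=0$ was shown in those ranges in [JPSW], and in a similar range for $\mathrm{SL}_t$ in [BMM].

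### New results

Our first theorem has no restriction on the reductive group, the representation or the characteristic. The ring $S$ need not be a polynomial ring.

**Theorem A.** *Let a reductive group $G$ over an arbitrary field $k$ act on a finitely generated $k$-algebra $S$, and let $R=S^G$. For every ideal $I\subset R$ and every minimal prime $\mathfrak p$ of $I$,*
$$\operatorname{ara}(IS)\ \ge\ \operatorname{ht}\mathfrak p .$$
*In particular, the nullcone ideal of every representation of $G$ satisfies*
$$\operatorname{ara}(\mathfrak m_RS)=\dim R .$$

Reductivity cannot be dropped. For $\mathbb G_a$ acting on $m$ copies of its standard two-dimensional representation, $\dim R=2m-1$, while the nullcone is a linear space of codimension $m$.

For the second theorem, replace $G$ by its image in $\mathrm{GL}(V)$. A geometric point of $V$ is *stable* if it has closed orbit and finite stabilizer. The stable points form an open set $V^s$. Call $V$ *amply stable* if $V\smallsetminus V^s$ is empty or has codimension at least two.

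**Theorem B.** *Let $G\subset \mathrm{GL}(V)$ be a reductive group over a field $k$.*

1. *Suppose that $\operatorname{char}k=0$ or that $G^\circ$ is a torus. The following are equivalent:*
   - *(i) there is a degree-preserving $S$-module isomorphism $H\cong E$;*
   - *(ii) $H$ is supported only at $\mathfrak m$;*
   - *(iii) $V$ is amply stable.*
2. *Suppose that $\operatorname{char}k>0$ and that $G^\circ$ is not a torus. If $V$ is amply stable, then $H=0$ and $\operatorname{Hom}_R(S,R)=0$.*

Part 1 contains the second half of [JPSW, Theorem 1.2]; see Section 5. Part 2 shows that local cohomology cannot prove Theorem A. Under the hypothesis of part 2, we do not determine $H$ for representations that are not amply stable.

We also settle characteristic two for the ideals of [JPSW]. We use the convention $\binom i2=0$ for $i<2$.

**Corollary C.** *Let $\operatorname{char}k=2$. The formula $\operatorname{ara}(\mathfrak m_RS)=\dim R$ remains true in cases* (a) *and* (b). *In case* (c), *the ideal generated by the entries of $\mathbf Y^{\mathsf T}\mathbf Y$ has arithmetic rank*
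$$\binom{n+1}2-\binom{n-2s}2,\qquad s=\Big\lfloor\frac{t-1}2\Big\rfloor .$$

### Method

As in [BS] and [JPSW], the lower bound comes from Artin's vanishing theorem in étale cohomology. We apply that theorem to a non-constant complex built from a multisection of the quotient map. This avoids any computation of the cohomology of the nullcone.

The key point is that the quotient map behaves like a proper map on equivariant complexes (Proposition 2.2). Kinjo [Kin] proved a base change theorem of this kind for good moduli spaces over $\mathbb C$. His proof uses Luna's slice theorem, which is not available for general reductive groups in positive characteristic. We instead combine Kirwan's induction over instability strata [Kir] with Braden's hyperbolic localization theorem [Bra].

## 2. A base change property of semistable loci

In this section $k$ is algebraically closed and $G$ is connected reductive. Schemes are separated and of finite type over $k$.

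### Sheaves

Fix a prime $\ell\ne\operatorname{char}k$ and put $\Lambda=\mathbb F_\ell$. A *complex* on $X$ is an object of $D^b_c(X_{\text{ét}},\Lambda)$. The functors $f_*,f_!,f^*,f^!$ are derived, and Tate twists are suppressed.

If $G$ acts on $X$, call a complex $K$ *equivariant* if there is an isomorphism $\mathrm{act}^*K\cong\mathrm{pr}^*K$ on $G\times X$. No cocycle condition is required. Both maps are smooth of relative dimension $\dim G$, so it is equivalent to ask that $\mathrm{act}^!K\cong\mathrm{pr}^!K$. By base change, the four functors attached to an equivariant morphism preserve equivariant complexes.

We use the following case of Braden's theorem [Bra]. For our coefficients and generality, see [Ric, Theorem B].

**(Br)** *Let $\Omega=\Omega^+\oplus\Omega^-$ be a vector bundle over a scheme $\Omega^0$. Let $\mathbb G_m$ act linearly on the fibres, with positive weights on $\Omega^+$ and negative weights on $\Omega^-$. Let $s_\pm:\Omega^\pm\to\Omega$ be the inclusions and $r_\pm:\Omega^\pm\to\Omega^0$ the projections. For every $\mathbb G_m$-equivariant complex $A$ on $\Omega$,*
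$$(r_+)_*\,s_+^!A\ \cong\ (r_-)_!\,s_-^*A .$$

### Instability strata

Let $W$ be a representation of $G$, let $\mathbb P$ be the space of lines in $W$, and let $\mathbb P^{ss}$ be its semistable locus. Fix a Weyl-invariant integral inner product on the cocharacters of a maximal torus. It gives a conjugation-invariant norm on all cocharacters of $G$.

A nontrivial cocharacter $\lambda$ defines a parabolic subgroup $P(\lambda)$ and a weight decomposition $W=\bigoplus W_i$. For $w\ne0$, let $m(w,\lambda)$ be the least $i$ with $w_i\neq0$. If $w$ is unstable, call $\lambda$ *optimal* for $w$ if it is primitive and maximizes $m(w,\lambda)/\|\lambda\|$. Denote the maximum by $M(w)>0$.

The following facts hold in every characteristic [Kem, Hes, Kir, Nes]; see [Tsu, §2] and [CP, §2] for characteristic-free accounts.

**(K1)** The optimal cocharacters of $w$ exist, define the same parabolic subgroup, and form one conjugacy class under it. As $w$ varies, the pairs $(\lambda,m(w,\lambda))$ with $\lambda$ optimal for $w$ form finitely many $G$-conjugacy classes.

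**(K2)** Let $\lambda$ be primitive, with centralizer $L$. Let $L^\perp$ be generated by the derived group of $L$ and the cocharacters of a maximal torus of $L$ that are orthogonal to $\lambda$. This is a connected reductive group of dimension $\dim L-1$. If $m=m(w,\lambda)>0$, then $\lambda$ is optimal for $w$ if and only if $w_m$ is $L^\perp$-semistable.

Fix a pair $(\lambda,m)$ occurring in (K1), and put $P=P(\lambda)$. Let $\Omega^0\subset\mathbb P(W_m)$ be the $L^\perp$-semistable locus, and set
$$\Omega=\{[w]\in\mathbb P: w_m\ne0,\ [w_m]\in\Omega^0\},$$
$$\Omega^+=\Omega\cap\mathbb P(W_{\ge m}),\qquad \Omega^-=\Omega\cap\mathbb P(W_{\le m}).$$
The set $\Omega$ is open in $\mathbb P$. With the action of $\lambda$, it is a vector bundle over $\Omega^0$ as in (Br), and all the maps in (Br) are $L^\perp$-equivariant. The *stratum* attached to $(\lambda,m)$ is $\Sigma=G\cdot\Omega^+$. By (K1) and (K2), finitely many strata partition $\mathbb P\smallsetminus\mathbb P^{ss}$.

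**Lemma 2.1.** *The strata are locally closed, and can be ordered so that every initial union is closed. For each stratum, $\Omega^+$ is $P$-stable and $G\times^P\Omega^+\to\Sigma$ is a finite universal homeomorphism.*

*Proof.* By (K2), $\Omega^+$ consists of the $[w]$ for which $\lambda$ is optimal and $m(w,\lambda)=m$. By (K1) it is $P$-stable. If $[w]$ and $g[w]$ both lie in $\Omega^+$, then $gPg^{-1}=P$, so $g\in P$. The map is therefore bijective on $k$-points.

We have $M=m/\|\lambda\|$ on $\Omega^+$, and $M>m/\|\lambda\|$ on the closed $P$-stable set $\mathbb P(W_{\ge m})\smallsetminus\Omega^+$. The map $G\times^P\mathbb P(W_{\ge m})\to\mathbb P$ is proper. It follows that $\Sigma$ is open in the closed image of this map, and that the preimage of $\Sigma$ is $G\times^P\Omega^+$.

Thus $G\times^P\Omega^+\to\Sigma$ is proper and bijective on $k$-points, hence a finite universal homeomorphism. Also $M$ is strictly larger on $\overline\Sigma\smallsetminus\Sigma$ than on $\Sigma$, so we may order the strata by decreasing $M$. ∎

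### The base change property

Let $Y$ be a scheme with trivial $G$-action, and let $y\in Y(k)$. Say that a complex on $T\times Y$ *vanishes over $y$* if its restriction to $T\times\{y\}$ is zero. We write $q$ for any projection $T\times Y\to Y$.

**Proposition 2.2.** *If a $G$-equivariant complex $K$ on $\mathbb P^{ss}\times Y$ vanishes over $y$, then $(q_*K)_y=0$.*

*Proof.* We use induction on $\dim G$, for all $W$ simultaneously. Let $\bar K$ be the extension of $K$ by zero to $\mathbb P\times Y$. It is equivariant and vanishes over $y$, so $(q_*\bar K)_y=0$ by proper base change. If $G$ is trivial, then $\mathbb P^{ss}=\mathbb P$ and we are done.

For a stratum $\Sigma$, let $i_\Sigma:\Sigma\times Y\to\mathbb P\times Y$ be the inclusion. Apply the triangles $i_*i^!\to\mathrm{id}\to j_*j^*$ to the closed filtration of Lemma 2.1. They express $q_*\bar K$ as an iterated extension of $q_*K$ and the complexes $q_*i_\Sigma^!\bar K$. It therefore suffices to prove
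$$(q_*i_\Sigma^!\bar K)_y=0\quad\text{for each stratum }\Sigma. \tag{2.1}$$
Fix $\Sigma$, with the notation above. Let $\iota:\Omega^+\times Y\to\mathbb P\times Y$ be the inclusion, and put $C=q_*\iota^!\bar K$.

*Step 1: $C_y=0$.* Apply (Br) to the bundle $\Omega\times Y\to\Omega^0\times Y$ and the restriction $A$ of $\bar K$. We obtain
$$K':=(r_+)_*\,\iota^!\bar K\ \cong\ (r_-)_!\,s_-^*A .$$
The right side vanishes over $y$, because $(r_-)_!$ commutes with base change. The complex $K'$ is $L^\perp$-equivariant, $\Omega^0$ is the $L^\perp$-semistable locus of $\mathbb P(W_m)$, and $\dim L^\perp<\dim G$. By induction, $C_y=(q_*K')_y=0$.

*Step 2: proof of (2.1).* Put $\tilde\Sigma=G\times^P\Omega^+$, and let $b:\tilde\Sigma\times Y\to\mathbb P\times Y$ be the natural map. Consider the cartesian square
$$\begin{array}{ccc}
G\times\Omega^+\times Y&\xrightarrow{\ \tau\ }&\tilde\Sigma\times Y\\
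\downarrow{\scriptstyle\rho'}&&\downarrow{\scriptstyle\rho}\\
G\times Y&\xrightarrow{\ \sigma\ }&G/P\times Y .
\end{array}$$
By Lemma 2.1 and the topological invariance of the étale site,
$$q_*i_\Sigma^!\bar K\cong q_*\rho_*b^!\bar K .$$

Write $\mathrm{pr}$ for each projection that forgets the factor $G$. Since $b\tau=\mathrm{act}\circ(1\times\iota)$, equivariance gives $\tau^!b^!\bar K\cong\mathrm{pr}^!\iota^!\bar K$. Two applications of base change yield
$$\sigma^!\rho_*b^!\bar K\ \cong\ \rho'_*\,\mathrm{pr}^!\iota^!\bar K\ \cong\ \mathrm{pr}^!C .$$
The maps $\sigma$ and $\mathrm{pr}$ are smooth, so their $!$-pullbacks are shifts of their $*$-pullbacks. As $\sigma$ is surjective, Step 1 shows that $\rho_*b^!\bar K$ vanishes over $y$. Proper base change for $G/P\times Y\to Y$ now gives (2.1). ∎

## 3. Proof of Theorem A

We use the standard properties of quotients by reductive groups, valid in all characteristics [MFK, Chapter 1 and Appendix 1C]. The ring $R$ is finitely generated and $\operatorname{Spec}S\to\operatorname{Spec}R$ is surjective. Closed invariant subsets have closed images, and disjoint ones have disjoint images.

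We also use Artin's theorem [SGA4, XIV, 3.1 and 3.2], over an algebraically closed field.

**(Ar)** *Let $f$ be an affine morphism and $\mathcal F$ a constructible sheaf on its source, with support of dimension at most $e$. Then $R^if_*\mathcal F$ has support of dimension at most $e-i$. In particular, if the source $U$ is affine, then $H^i(U,\mathcal F)=0$ for $i>e$.*

**Lemma 3.1.** *If $G$ is connected reductive over an algebraically closed field, then $H^{\dim G}(G,\Lambda)\cong\Lambda$.*

*Proof.* A Borel subgroup $B$ is isomorphic as a variety to $\mathbb G_m^r\times\mathbb A^u$, where $u=\dim G/B$. Its top nonzero cohomology is $H^r(B,\Lambda)\cong\Lambda$. The bundle $G\to G/B$ is Zariski locally trivial. Its $r$-th direct image is therefore Zariski locally constant, and hence constant. The corner term $H^{2u}(G/B,\Lambda)\cong\Lambda$ of the Leray spectral sequence survives, in degree $2u+r=\dim G$. ∎

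*Proof of Theorem A.* Invariants commute with extension of $k$. Such an extension preserves heights and cannot increase arithmetic rank. So assume that $k$ is algebraically closed, and put $r=\operatorname{ara}(IS)$.

*Step 1: reduction to one fibre.* Let $e=\dim V(\mathfrak p)$. Choose an irreducible closed set $Y_1\subset\operatorname{Spec}R$ containing $V(\mathfrak p)$, of dimension $e+\operatorname{ht}\mathfrak p$. Choose a closed point $y\in V(\mathfrak p)$ lying on no other component of $V(I)$.

Cut $Y_1$ by $e$ functions that form a system of parameters of $V(\mathfrak p)$ at $y$. Let $Y$ be a small affine neighbourhood of $y$ in a reduced irreducible component through $y$ of the result. Then
$$\delta:=\dim Y\ge\operatorname{ht}\mathfrak p,\qquad Y\cap V(I)=\{y\}.$$

Let $\pi:X\to Y$ be the base change of $\operatorname{Spec}S\to\operatorname{Spec}R$. The scheme $X$ is affine, $\pi$ is surjective, and $X_y=\pi^{-1}(y)$ is the zero set of $r$ functions on $X$. We will show that $r\ge\delta$.

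*Step 2: an embedding.* Choose a closed equivariant embedding of $\operatorname{Spec}S$ in a representation $V$. Let $\mathbb P=\mathbb P(V\oplus k)$, with coordinates $[v:t]$, and let $\mathbb P^{ss}$ be its $G^\circ$-semistable locus. This locus contains $V=\{t\ne0\}$. The graph of the quotient map gives an immersion
$$\operatorname{Spec}S\longrightarrow\mathbb P^{ss}\times\operatorname{Spec}R$$
whose image is closed in $V\times\operatorname{Spec}R$.

Let $f\in k[V]^G$ be homogeneous of positive degree, with image $\bar f\in R$. The equation $f(v)=t^{\deg f}\bar f$ holds on the closure of the image in $\mathbb P\times\operatorname{Spec}R$. At a point of this closure with $t=0$, the vector $v$ therefore lies in the nullcone of $G$. This is also the nullcone of $G^\circ$, so $[v:0]\notin\mathbb P^{ss}$. Hence the immersion is closed.

By base change we get a closed equivariant immersion $X\to\mathbb P^{ss}\times Y$ over $Y$. From now on only $G^\circ$ acts; put $g=\dim G^\circ$. Proposition 2.2 gives the following statement.

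**(∗)** *If a $G^\circ$-equivariant complex $K$ on $X$ vanishes on the fibre over $y'\in Y(k)$, then $(\pi_*K)_{y'}=0$.*

*Step 3: the test complex.* Take the reduced closure in $X$ of a closed point of the generic fibre of $\pi$. Restricting it over a small enough dense affine open set $Y^\circ\subset Y$ gives a smooth irreducible variety
$$Z\subset X^\circ:=\pi^{-1}(Y^\circ)$$
that is finite and surjective over $Y^\circ$. Thus $Z$ is affine of dimension $\delta$. Let $h:Z\to Y$ be the restriction of $\pi$.

Let $a:G^\circ\times Z\to X^\circ$ be the action map and $j:X^\circ\to X$ the inclusion. Define
$$K=j_!\,a_*\Lambda .$$
This complex is $G^\circ$-equivariant, since $a$ is equivariant for left translation on the first factor.

*Step 4: vanishing.* The map $a$ is affine, with source of dimension $g+\delta$. By (Ar), the support of $\mathcal H^i(K)$ has dimension at most $g+\delta-i$. Applying (Ar) again, in the hypercohomology spectral sequence, gives
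$$H^i(U,K)=0\qquad\text{for }i>g+\delta\text{ and every affine open }U\subset X.$$
The set $X\smallsetminus X_y$ is a union of $r$ affine open sets. By Mayer–Vietoris, $H^i(X\smallsetminus X_y,K)=0$ for $i>g+\delta+r-1$. Since $X$ is affine, it follows that
$$H^i_{X_y}(X,K)=0\qquad\text{for }i>g+\delta+r. \tag{3.1}$$

*Step 5: nonvanishing.* By (∗) and constructibility, $\pi_*K$ is the extension by zero of its restriction to $Y^\circ$. That restriction is $(\pi a)_*\Lambda$. The map $\pi a$ is the projection $G^\circ\times Z\to Z$ followed by the finite map $Z\to Y^\circ$. Therefore
$$\pi_*K\ \cong\ \bigoplus_i H^i(G^\circ,\Lambda)\otimes h_!\Lambda[-i].$$
By Lemma 3.1, $H^{2\delta}_{\{y\}}(Y,h_!\Lambda)$ is a direct summand of
$$H^{g+2\delta}_{\{y\}}(Y,\pi_*K)=H^{g+2\delta}_{X_y}(X,K).$$

Since $Z$ is smooth of dimension $\delta$, the Verdier dual of $h_!\Lambda$ is $h_*\Lambda[2\delta]$. Hence $H^{2\delta}_{\{y\}}(Y,h_!\Lambda)$ is dual to the stalk $(R^0h_*\Lambda)_y$. Every étale neighbourhood of $y$ meets the dense set $h(Z)=Y^\circ$, so the section $1$ has nonzero germ at $y$. Thus
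$$H^{g+2\delta}_{X_y}(X,K)\neq0 .$$

Comparison with (3.1) gives $r\ge\delta\ge\operatorname{ht}\mathfrak p$. For a representation, take $I=\mathfrak p=\mathfrak m_R$ and use the upper bound from the introduction. ∎

## 4. Proof of Theorem B

We return to $S=k[V]$, with $G\subset\mathrm{GL}(V)$. We need one structural result, valid over any field. It is due to Huneke–Sharp [HS] and Lyubeznik [Lyu], and the graded form is in Ma–Zhang [MZ].

**(L)** *If a local cohomology module $H^i_J(S)$, with $J$ homogeneous, is supported only at $\mathfrak m$, then it is isomorphic as a graded module to $E^{\mu}$ for some finite $\mu$.*

The ring $R$ is a normal domain. Its canonical module $\omega_R$, the graded dual of $H^d_{\mathfrak m_R}(R)$, is reflexive of rank one. Every $R$-module $M$ satisfies $H^d_{\mathfrak m_R}(M)=M\otimes_RH^d_{\mathfrak m_R}(R)$. So for graded $M$, finitely generated or not, adjunction gives
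$$\operatorname{Hom}_k\big(H^d_{\mathfrak m_R}(M)_{-j},k\big)=\operatorname{Hom}_R(M,\omega_R)_j. \tag{4.1}$$
The right side denotes homogeneous maps of degree $j$.

Each of $R$ and $\omega_R$ embeds in a shift of the other, and the homogeneous components of an $R$-linear map are $R$-linear. Hence $H=0$ if and only if $\operatorname{Hom}_R(S,R)=0$.

By (L) and flat base change, we may assume that $k$ is algebraically closed. Replacing $G$ by $G^\circ$ does not change $d$, $H$ or $V^s$, so we assume that $G$ is connected. Let $F$ be the fraction field of $R$, and write $M_F=M\otimes_RF$. Let $\pi:V\to\operatorname{Spec}R$ be the quotient map.

### Three lemmas

**Lemma 4.1.** *Suppose that $V^s\ne\emptyset$. Then every nonzero $G$-stable ideal of $S_F$, and every nonzero $(G\times G)$-stable ideal of $S_F\otimes_FS_F$, is the unit ideal.*

*Proof.* Since $V^s$ is dense, the zero set of a nonzero $G$-stable ideal of $S$ misses some closed orbit. Invariants separate these two closed sets, so the ideal contains a nonzero invariant. This proves the first assertion.

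Let $J\subset S_F\otimes_FS_F$ be nonzero and stable. Choose $0\ne x=\sum_{i=1}^r a_i\otimes b_i\in J$ with $r$ minimal, so that the $b_i$ are linearly independent over $F$. The first coefficients of the elements $\sum a'_i\otimes b_i\in J$ form a nonzero $G$-stable ideal of $S_F$. We may therefore assume that $a_1=1$.

Minimality now gives $(g,1)x=x$ for all $g\in G$. So each $a_i$ lies in $S_F^G=F$, and $x=1\otimes b$ for some $b\neq0$. The first assertion, applied to $\{b':1\otimes b'\in J\}$, gives $1\in J$. ∎

The next lemma is where codimension two is used. A similar condition governs the canonical module of an invariant ring in characteristic zero [Kno]. Let $G$ act on $k[G]$ by right translation.

**Lemma 4.2.** *Suppose that $V$ is amply stable. There are a finite-dimensional $G$-module $U$ and an integer $e$ with the following property. If there is a nonzero homogeneous $R$-linear map $\varphi:S\to R$ of degree $j$, then there is a nonzero $G$-linear map*
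$$k[G]\longrightarrow\operatorname{Hom}_k(U,S_{\le j+e}).$$

*Proof.* Put $C=k[G\times V]=k[G]\otimes S$, graded with $k[G]$ in degree zero. Let $G\times G$ act on $G\times V$ by
$$(g_1,g_2)(g,v)=(g_2gg_1^{-1},g_1v).$$
The morphism $(g,v)\mapsto(v,gv)$ induces a graded $(G\times G)$-equivariant map $S\otimes_RS\to C$. Let $B$ be its image. By Lemma 4.1, this map becomes injective after tensoring with $F$. Hence $B$ is $S\otimes_RS$ modulo its $R$-torsion, and $B_F=S_F\otimes_FS_F$.

Write $V^s=V_{f_1}\cup\dots\cup V_{f_c}$ with nonzero homogeneous $f_i\in R$. Ample stability gives
$$S_{f_1}\cap\dots\cap S_{f_c}=S. \tag{4.2}$$
The action on $V^s$ is proper [MFK, Corollary 2.5 and Appendix 2A]. So the affine map $G\times V_{f_i}\to V_{f_i}\times V_{f_i}$ is finite. In other words, $C_{f_i}$ is a finite $B_{f_i}$-module. In particular $B_F\subset C_F$ is a finite extension of domains, so $\operatorname{Hom}_{B_F}(C_F,B_F)\ne0$.

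Define
$$\mathcal M=\{u\in\operatorname{Hom}_{B_F}(C_F,B_F):\ u(C)\subset B_{f_i}\text{ for all }i\}.$$
Clearing denominators on generators of the modules $C_{f_i}$ shows that $\mathcal M\neq0$. Moreover, $\mathcal M$ is a $(G\times G\times\mathbb G_m)$-stable subspace of $\operatorname{Hom}_{B_{f_1}}(C_{f_1},B_{f_1})$, where $\mathbb G_m$ acts through the grading. The latter is a rational representation because $C_{f_1}$ is finite over $B_{f_1}$.

The ideal $\sum_{u\in\mathcal M}u(C_F)$ of $B_F$ is nonzero and stable, so it is the unit ideal by Lemma 4.1. We can therefore choose a finite-dimensional graded $(G\times G)$-submodule $U\subset\mathcal M$ with
$$\sum_{u\in U}u(C_F)=B_F. \tag{4.3}$$
Let $e$ be the largest degree occurring in $U$. From now on $G$ acts as $G\times 1$, and $S$ acts through the first tensor factor.

Given $\varphi$, the rule $s\otimes s'\mapsto s\varphi(s')$ defines a nonzero map $\tilde\varphi:B\to S$, because $S$ has no $R$-torsion. This map is $S$-linear, $G$-equivariant and of degree $j$. Extend it to $B_F\to S_F$, and put
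$$\Phi(x)(u)=\tilde\varphi(u(x))\qquad(x\in C,\ u\in U).$$
This element lies in every $S_{f_i}$, hence in $S$ by (4.2). So $\Phi:C\to\operatorname{Hom}_k(U,S)$ is an $S$-linear, $G$-equivariant map. It is nonzero by (4.3).

Since $k[G]$ generates $C$ over $S$, the restriction of $\Phi$ to $k[G]$ is nonzero. Since $k[G]$ lies in degree zero, this restriction takes values in $\operatorname{Hom}_k(U,S_{\le j+e})$. ∎

The last lemma is essentially Sullivan's theorem on invariant integrals [Sul]. We include a short proof.

**Lemma 4.3.** *Suppose that $\operatorname{char}k=p>0$ and that $G$ is not a torus. Then every $G$-linear map from $k[G]$ to a finite-dimensional $G$-module $M$ is zero.*

*Proof.* Such a map is an invariant functional $\psi$ on $k[G]\otimes M^*$. Let $x:\mathbb G_a\to G$ be a root subgroup, and let $h\in k[G]\otimes M^*$. Then $x(t)h$ is a polynomial in $t$. Choose a power $q$ of $p$ such that this polynomial has degree less than $q-1$, and put $\Gamma=x(\mathbb F_q)$. Since $\sum_{t\in\mathbb F_q}t^i=0$ for $0\le i<q-1$, we get $\sum_{\gamma\in\Gamma}\gamma h=0$.

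The finite group $\Gamma$ acts freely on the affine variety $G$, so the trace $k[G]\to k[G]^\Gamma$ is surjective. Choose $z\in k[G]$ with $\sum_\gamma\gamma z=1$. Then
$$\psi(h)=\sum_\gamma\psi\big((\gamma z)h\big)=\psi\Big(z\sum_\gamma\gamma^{-1}h\Big)=0.\qquad∎$$

### Part 2, and (iii) ⇒ (ii)

Let $V$ be amply stable. Under the hypotheses of part 2, Lemmas 4.2 and 4.3 show that there is no nonzero homogeneous $R$-linear map $S\to R$. Hence $H=0$ by (4.1), and part 2 follows.

In any characteristic, Lemma 4.2 shows that there is no such map of degree $j<-e$. By (4.1), $H_i=0$ for $i\gg0$. Every element of $H$ is then killed by a power of $\mathfrak m$, which is (ii).

### (ii) ⇒ (iii)

For the rest of the proof, $G$ is linearly reductive and (ii) holds. Then $H^G=H^d_{\mathfrak m_R}(R)\ne0$, so (L) gives $H\cong E^\mu$ with $\mu\ge1$.

**Claim.** *Let $Z\subset V$ be a nonempty closed $G$-stable cone, and let $i\in\{1,2\}$. Then $\operatorname{codim}Z\ge i$ if and only if $\operatorname{codim}\pi(Z)\ge i$.*

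Let $J$ be the ideal of $Z$, so that $J^G$ is the ideal of $\pi(Z)$. Consider
$$\theta:\ H^d_{\mathfrak m_R}(J)=J\otimes_SH\longrightarrow H .$$
It is a sum of $\mu$ copies of $J\otimes_SE\to E$. Up to shift, the graded dual of this last map is $S\to\operatorname{Hom}_S(J,S)$. So $\theta$ is surjective exactly when $\operatorname{ht}J\ge1$, and bijective exactly when $\operatorname{ht}J\ge2$.

By (4.1), the invariant part $\theta^G$ is dual to $\omega_R\to\operatorname{Hom}_R(J^G,\omega_R)$. So $\theta^G$ is surjective exactly when $\operatorname{ht}J^G\ge1$, and bijective exactly when $\operatorname{ht}J^G\ge2$. Taking invariants is exact, which proves the "only if" direction.

Conversely, suppose that $\dim R/J^G\le d-i$. Then $H^l_{\mathfrak m_R}(S/J)=0$ for $l>d-i$. So $\theta$ is surjective if $i=1$ and bijective if $i=2$. This proves the claim.

We may assume that $G$ is nontrivial. Let $m>0$ be the largest dimension of an orbit in $V$, and let $Z$ be the closed cone of points with smaller orbits. By the claim,
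$$V'=V\smallsetminus\pi^{-1}(\pi(Z))$$
is nonempty. All orbits in $V'$ have dimension $m$, so they are closed and are fibres of $\pi$. In particular $N=d+m$.

Suppose that $\dim\pi(Z)=d-1$. Choose a minimal nonempty closed $G$-stable cone $D\subset Z$ with $\dim\pi(D)=d-1$. It is irreducible, since $G$ is connected. By minimality, the orbits of non-maximal dimension in $D$ do not dominate $\pi(D)$. So the general fibre of $D\to\pi(D)$ is a single orbit, and
$$\dim D\le(d-1)+(m-1)=N-2 .$$
This contradicts the claim. Hence $\pi(Z)$ has codimension at least two. By the claim again, so does $V\smallsetminus V'$.

It remains to show that $m=\dim G$, for then $V'\subset V^s$. If $G$ is a torus, this holds because the action is faithful.

Suppose that $\operatorname{char}k=0$. The stabilizer Lie algebras $\mathfrak g_v$, for $v\in V'$, form a subbundle of $\mathfrak g\times V'$. Each stabilizer $G_v$ is reductive by Matsushima's theorem, so the form $\operatorname{tr}_V(\xi\eta)$ is nondegenerate on $\mathfrak g_v$. Orthogonal projection onto $\mathfrak g_v$ therefore defines a morphism $V'\to\operatorname{End}(\mathfrak g)$, invariant under scaling.

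This morphism extends to $V$, because $V\smallsetminus V'$ has codimension at least two. Being invariant under scaling, it is constant. So $\mathfrak g_v$ is independent of $v\in V'$. It then annihilates $V$, and hence is zero. This proves (iii).

### (ii) ⇒ (i)

We must show that $\mu=1$. We now know that $V^s\ne\emptyset$. By (4.1), the $S$-module
$$H^\vee=\bigoplus_j\operatorname{Hom}_R(S,\omega_R)_j$$
is free of rank $\mu$, and its graded pieces are finite-dimensional and $G$-stable. Embed $\omega_R$ in $F$. Each element of $H^\vee$ then becomes an $F$-linear functional on $S_F$ whose $G$-translates span a finite-dimensional space. Such a functional vanishes on all but finitely many isotypic components of $S_F$. These components are finite-dimensional over $F$, since modules of covariants are finite over $R$.

Let $\varrho:S_F\to F$ be the Reynolds operator. The radical of the pairing $(s,s')\mapsto\varrho(ss')$ is a proper $G$-stable ideal, so it is zero by Lemma 4.1. The pairing thus puts each isotypic component in perfect duality with the component of dual type.

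It follows that every element of $H^\vee$ has the form $s'\mapsto\varrho(ss')$ for a unique $s\in S_F$. So $H^\vee$ embeds $S$-linearly in $S_F$, and $\mu=1$.

The implication (i) ⇒ (ii) is clear. This completes the proof of Theorem B. ∎

## 5. Applications

*Proof of Corollary C.* Over $\bar k$, the rings in (a) and (b) are the full invariant rings in every characteristic [DP]. Invariants commute with field extension, so the same holds over $k$, and Theorem A applies.

For (c), let $\mathbf 1=(1,\dots,1)\in k^t$. In characteristic two the standard bilinear form satisfies $\langle v,v\rangle=\langle v,\mathbf 1\rangle^2$. It is therefore alternating on $\mathbf 1^\perp$. Its radical $Q$ on $\mathbf 1^\perp$ is zero for odd $t$, and is $k\mathbf 1$ for even $t$. Write
$$\mathbf 1^\perp=M\oplus Q,\qquad k^t=M\oplus Q\oplus kv_0 .$$
Then $M$ is symplectic of dimension $2s$.

Write the columns of $\mathbf Y$ accordingly as $m_j+q_j+c_jv_0$. On geometric points, $\mathbf Y^{\mathsf T}\mathbf Y=0$ holds exactly when all $c_j$ and all $\langle m_i,m_j\rangle$ vanish. So the zero set is the product of the affine space $Q^n$ with the nullcone of $\mathrm{Sp}(M)$ on $(M\oplus k)^n$. An affine space factor does not change arithmetic rank. By Theorem A, the arithmetic rank is the dimension of the invariant ring of this last action, namely
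$$n+\binom n2-\binom{n-2s}2.\qquad∎$$

**The classical cases of Theorem B.** Assume $\operatorname{char}k\neq2$ in case (c). The Hilbert–Mumford criterion gives the following table.

| Case | Non-stable points | Amply stable exactly when |
|---|---|---|
| (a) | $\operatorname{rank}\mathbf Y<2t$ | $n\ge2t+1$ |
| (b) | $\operatorname{rank}\mathbf Y<t$ or $\operatorname{rank}\mathbf Z<t$ | $t<\min(m,n)$ |
| (c) | all columns are orthogonal to a common isotropic line | $t\le n$ |

In (c), for $t\ge2$, the non-stable locus has codimension $\max(0,n-t+2)$. In characteristic zero, the last column is therefore the exact range in which $H\cong E$. The extra hypotheses in [JPSW], namely $t>1$ in (b) and $t\ge3$ in (c), say precisely that $G^\circ$ is not a torus.

**Tuples of matrices.** Let $\mathrm{PGL}_t$ act by conjugation on $m$-tuples of $t\times t$ matrices, with $m,t\ge2$. The nullcone consists of the tuples that can be simultaneously put in strictly upper triangular form. By Theorem A, over any field it requires exactly $(m-1)t^2+1$ equations.

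A tuple is non-stable when it has a common nonzero proper invariant subspace. This locus has codimension at least $(m-1)(t-1)$. So for $(m,t)\ne(2,2)$ we have $H\cong E$ in characteristic zero, and $H=0$ in every positive characteristic.

**Hilbert's nullforms.** Let $\mathrm{SL}_t$ act on forms of degree $e\ge3$ in $t\ge2$ variables. A general form is stable [MFK, Proposition 4.2]. Hence, over any field, the variety of nullforms requires exactly $\binom{t+e-1}{e}-t^2+1$ equations.
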